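\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mob}{\mathsf{M}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Ergodicity and thermalization for $\epsilon$-independence]{Ergodicity and Thermalization for Sums of $\epsilon$-Independent Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

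\begin{abstract}
A sum of $\epsilon$-independent random variables models a random quantum Hamiltonian with spatially local interactions and large local dimension. We prove that such Hamiltonians thermalize. If the interaction graph is connected and one summand is semi-circular, then the sum generates a maximal abelian subalgebra, and every observable converges under the dynamics to a function of the energy. If the interaction graph has bounded degree and a positive proportion of the summands are semi-circular, then for local observables this function agrees with the Gibbs expectation up to $O(n^{-1/2})$, uniformly on an energy window proportional to the number $n$ of summands. This is the strong diagonal form of the eigenstate thermalization hypothesis at high temperature. The same tools show that every graphon limit law in the central limit theorem for $\epsilon$-independence has a density, which lies in all $L^p$ with $1\le p<\infty$.
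\end{abstract}
\maketitle

\section{Introduction}

The notion of $\epsilon$-independence, due to M\l{}otkowski \cite{Mlo} and developed by Speicher and Wysocza\'nski \cite{SW}, lets a graph decide which pairs of variables are classically independent and which are free. Its operator algebraic counterpart is the graph product of Caspers and Fima \cite{CF}. It also has a physical origin. Morampudi and Laumann \cite{ML} considered a Hamiltonian whose terms are independent random matrices, each acting on a few sites of a lattice. They found that these terms become $\epsilon$-independent as the dimension of the sites grows; see also \cite{CC}. Unlike the usual random matrix ensembles, this model retains the geometry of the system.

The analytic study of sums of $\epsilon$-independent variables is still at an early stage. C\'ebron, Santos and Youssef \cite{CSY} proved that, when the graphs converge to a graphon $w$, the normalized sums converge to a law $\mu_w$. They showed that $\mu_w$ has a density when $\sup|w|<1$. No tractable substitute for the Fourier transform or the $R$-transform is known, and even the description of the atoms of a finite sum is left as a problem in \cite{CJ}.

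When the sum is a Hamiltonian, the basic questions go beyond its law. Is the energy the only conserved quantity? Does every initial state relax, and is the limit thermal? The eigenstate thermalization hypothesis of Deutsch \cite{Deu} and Srednicki \cite{Sre} predicts positive answers for generic local interactions. It is a theorem for Wigner matrices \cite{CES1,CES2}, which have no spatial structure. For lattice systems there is a weak form, which concerns most eigenstates \cite{Mor}; it also holds in integrable systems, which do not thermalize. In this paper we answer the three questions for $\epsilon$-independent sums, the last one at high temperature. We follow the two steps of Khinchin's approach to statistical mechanics \cite{Khi}: an ergodic theorem on the energy shells, and a local central limit theorem.

Let $g=(V,E)$ be a simple graph on $n$ vertices. Two vertices \emph{interact} if they are distinct and not adjacent, so the \emph{interaction graph} is the complement of $g$. A word $u_1\cdots u_k$ in $V$ is \emph{reduced} if any two equal letters are separated by a letter that interacts with them. Let $(M,\tau)$ be a von Neumann algebra with a faithful normal tracial state, generated by unital von Neumann subalgebras $(M_v)_{v\in V}$ that are \emph{$g$-independent}. This means that algebras at adjacent vertices commute, and that $\tau(x_1\cdots x_k)=0$ whenever $x_j\in M_{u_j}$ are centered and $u_1\cdots u_k$ is reduced. For $W\subset V$, we write $M_W$ for the algebra generated by $(M_v)_{v\in W}$.

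Fix self-adjoint elements $a_v\in M_v$ and set
\[
S=\sum_{v\in V}a_v,\qquad \alpha_t(x)=e^{itS}xe^{-itS}.
\]
Let $\mu$ be the law of $S$, let $A$ be the von Neumann algebra it generates, and let $E_A$ be the trace-preserving conditional expectation onto $A$.

A vertex $v$ is \emph{active} if $a_v$ is not a scalar. It is \emph{semi-circular} if $a_v$ is a standard semi-circular variable that generates $M_v$. Inactive vertices carry observables that do not enter the Hamiltonian. We call the system \emph{connected} if the active vertices induce a connected subgraph of the interaction graph and every inactive vertex interacts with an active one. Our first result is an ergodic theorem.

\begin{theorem}\label{thm:ergodic}
Assume that the system is connected and has a semi-circular vertex. Then $\mu$ has a bounded density, $A$ is maximal abelian in $M$, and
\[
\lim_{|t|\to\infty}\varphi(\alpha_t(x))=\varphi(E_A(x))
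\]
for every $x\in M$ and every normal state $\varphi$ on $M$.
\end{theorem}

No time average is needed, and there is no restriction on the energy of $\varphi$. The theorem applies in particular to $g$-independent semi-circular families with connected interaction graph, which arise as limits in the multivariate central limit theorem of \cite{CSY}. Its algebraic part is an analogue, for graph products, of Pytlik's theorem on the radial subalgebra of a free group factor \cite{Pyt}.

To identify the limit, write $E_A(x)=m_x(S)$ with $m_x\in L^\infty(\mu)$. Thus $m_x(\lambda)$ is the expectation of $x$ at the exact energy $\lambda$. We compare it with the Gibbs expectation
\[
\ip{x}_\beta=\frac{\tau(xe^{-\beta S})}{Z(\beta)},\qquad Z(\beta)=\tau(e^{-\beta S}),\qquad \sigma_\beta^2=\ip{S^2}_\beta-\ip{S}_\beta^2 .
\]

\begin{theorem}\label{thm:eth}
For $d\ge2$ and $\ell\ge1$ there exist $c=c(d)>0$ and $C=C(d,\ell)$ with the following property. Assume that $n\ge C$, that each vertex interacts with at most $d$ others, that $\tau(a_v)=0$ and $\norm{a_v}\le d$ for all $v$, and that at least $n/d$ vertices are semi-circular. Then for $|\lambda|\le cn$ there is a unique $\beta=\beta(\lambda)\in\R$ with $\ip{S}_\beta=\lambda$. The law $\mu$ has a density $\varrho$, and
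\begin{equation}\label{eq:llt}
\Big|\varrho(\lambda)\,\frac{\sqrt{2\pi}\,\sigma_\beta}{e^{\beta\lambda}Z(\beta)}-1\Big|\le\frac{C}{\sqrt n}
\end{equation}
for almost every $\lambda\in[-cn,cn]$. Moreover, if $|X|\le\ell$ and $x\in M_X$, then for almost every such $\lambda$,
\begin{equation}\label{eq:eth}
\big|m_x(\lambda)-\ip{x}_{\beta(\lambda)}\big|\le\frac{C\norm{x}}{\sqrt n}.
\end{equation}
\end{theorem}

The bound \eqref{eq:eth} is an operator norm bound on $E_A(x)$ in the energy window. There is no averaging over nearby energies and no exceptional set of positive measure. This is the feature that distinguishes the strong eigenstate thermalization hypothesis from the weak one, and it allows for arbitrary initial states.

\begin{corollary}\label{cor:therm}
In the setting of Theorem~\ref{thm:eth}, assume that the system is connected. Then, for every normal state $\varphi$, every $|\lambda|\le cn/2$ and every $x\in M_X$ with $|X|\le\ell$,
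\[
\Big|\lim_{t\to\infty}\varphi(\alpha_t(x))-\ip{x}_{\beta(\lambda)}\Big|\le C'\norm{x}\Big(\frac1{\sqrt n}+\frac{\varphi(|S-\lambda|)}{n}\Big),
\]
where $C'$ depends only on $d$ and $\ell$.
\end{corollary}

We know of no other spatially local Hamiltonian with bounded terms for which thermalization of all such initial states has been proved. The scope is nevertheless limited in three ways. The local dimension is infinite from the start (see Example~\ref{ex:matrix}). The limit in time is taken at fixed $n$, with no rate. Finally, the identification of the limit, unlike its existence, is proved only at high temperature.

Theorem~\ref{thm:eth} rests on an identity, valid for every graph, which intertwines $S$ with a monotone perturbation of itself. This identity also settles the absolute continuity of the central limit laws. Recall from \cite[Theorem~1.1]{CSY} that $\mu_w$ is the limit in moments of $n^{-1/2}S$ when the graphs converge to $w$ and the $a_v$ share a fixed centered law of variance one.

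\begin{theorem}\label{thm:graphon}
For every graphon $w:[0,1]^2\to[0,1]$, every even $q\ge2$ and every Borel set $I\subset\R$ of Lebesgue measure $|I|$,
\[
\mu_w(I)\le\big(\sqrt q\,|I|\big)^{q/(q+1)}.
\]
In particular, $\mu_w$ has a density whose $L^p$ norm is bounded in terms of $p$ alone, for each $1\le p<\infty$.
\end{theorem}

For $\sup|w|<1$, a density in $L^3$ was obtained in \cite{CSY} by adapting the dual system of Miyagawa and Speicher \cite{MS}. That hypothesis excludes every nonzero $\{0,1\}$-valued graphon.

Section~\ref{sec:fock} introduces the operators used throughout and proves the intertwining identity. Theorem~\ref{thm:ergodic} is proved in Section~\ref{sec:ergodic}, Theorem~\ref{thm:eth} and its corollary in Section~\ref{sec:eth}, and Theorem~\ref{thm:graphon} in Section~\ref{sec:graphon}. Section~\ref{sec:examples} contains examples.

\section{Fock representation and first properties}\label{sec:fock}

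\subsection{Preliminaries}
We let $M$ act on the left on $L^2(M)$, with $\ip{\xi,\eta}=\tau(\eta^*\xi)$. We write $R(z)=(z-S)^{-1}$ for $\im z>0$. The set of neighbors of $v$ in $g$ is denoted by $\lk(v)$. We put $B_v=M_{\lk(v)}$ and let $e_v$ be the orthogonal projection onto $L^2(B_v)$.

We use the following facts about graph products \cite{CF}. The space $L^2(M)$ is the orthogonal sum, over reduced words up to commutation of adjacent vertices, of the closed spans of the corresponding products of centered elements. The subspace $L^2(M_W)$ corresponds to the words with letters in $W$. In particular, the $e_v$ commute and $M_W\cap M_{W'}=M_{W\cap W'}$. For each $v$,
\begin{equation}\label{eq:amalgam}
M=M_{V\setminus v}*_{B_v}(B_v\,\overline\otimes\,M_v).
\end{equation}

For a von Neumann subalgebra $N\subset M$, let $\widetilde N$ be the $*$-algebra of closed densely defined operators affiliated with $N$. It contains $L^1(N)$ and is a complete topological $*$-algebra for convergence in measure. Its injective elements are invertible, and one-sided inverses are two-sided. Trace-preserving embeddings extend to these algebras.

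\subsection{Annihilation operators}
Let $v$ be semi-circular, and let $\mathcal R_v\subset L^2(M)$ be the closed span of the reduced words that cannot be rearranged to end with $v$. Multiplication identifies $\mathcal R_v\otimes L^2(M_v)$ with $L^2(M)$. Let $(P_j)_{j\ge0}$ be the orthonormal polynomials of the semi-circle law, so that $sP_j(s)=P_{j+1}(s)+P_{j-1}(s)$ with $P_{-1}=0$. Define a contraction $D_v$ by
\[
D_v\big(\xi P_j(a_v)\big)=\xi P_{j-1}(a_v),\qquad \xi\in\mathcal R_v .
\]
This is an amalgamated version of Voiculescu's dual operators \cite{Voi98}.

\begin{lemma}\label{lem:D}
Let $u$ and $v$ be semi-circular vertices.
\begin{enumerate}
\item $D_v$ vanishes on $L^2(M_{V\setminus v})$, and $(D_v+D_v^*)\xi=\xi a_v$ for $\xi\in L^2(M)$.
\item $D_v$ commutes with $M_{V\setminus v}$, and $[D_v,a_v]=e_v$. Hence $[D_v,S]=e_v$.
\item $D_v\big((D_v^*\xi)x\big)=\xi E_{B_v}(x)$ for $\xi\in L^2(M)$ and $x\in M_{V\setminus v}$.
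\item If $u\in\lk(v)$, then $D_u$ commutes with $D_v$ and $e_v$. Otherwise $D_ue_v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from the definition. In the decomposition \eqref{eq:amalgam}, we have $\mathcal R_v=L^2(B_v)\oplus\mathcal R_v'$, where $\mathcal R'_v$ is spanned by the alternating products whose last factor is in $M_{V\setminus v}\ominus B_v$. Left multiplication by $M_{V\setminus v}$ preserves $\mathcal R_v$, and left multiplication by $a_v$ preserves $\mathcal R_v'$. On $L^2(B_v)\otimes L^2(M_v)$, the operator $a_v$ is the sum of the shift in $j$ and its adjoint. Its commutator with the backward shift $D_v$ is the projection onto $j=0$. This proves (2).

For (3), note that $D_vD_v^*=1$ and that $D_v$ commutes with right multiplication by $B_v$. If $E_{B_v}(x)=0$, then $(D_v^*\xi)x\in\mathcal R_v'$, on which $D_v$ vanishes.

For (4), operations on a final letter $u\in\lk(v)$ commute with operations on a final letter $v$, and do not affect whether a word has all its letters in $\lk(v)$. If $u\notin\lk(v)$, then $B_v\subset M_{V\setminus u}$ and (1) applies.
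\end{proof}

For a clique $Q$ of $g$ consisting of semi-circular vertices, set $D_Q=\prod_{v\in Q}D_v$, with $D_\varnothing=1$. The operator $\Mob_\gamma$ below is the M\"obius polynomial of Cartier and Foata \cite{CaFo}, evaluated at annihilation operators.

\begin{proposition}\label{prop:mobius}
Let $T$ be a set of semi-circular vertices and $\gamma\in\C$. Set
\[
\Mob_\gamma=\sum_{Q\subset T\text{ clique}}(-\gamma)^{|Q|}D_Q,\qquad \Xi=\sum_{v\in T}e_v .
\]
Then $\Mob_\gamma1=1$ and $S\,\Mob_\gamma=\Mob_\gamma(S+\gamma\Xi)$.
\end{proposition}

\begin{proof}
The first claim holds since $D_v1=0$. By Lemma~\ref{lem:D},
\begin{equation}\label{eq:DQ}
[D_Q,S]=\sum_{v\in Q}D_{Q\setminus v}\,e_v .
\end{equation}
Hence $[\Mob_\gamma,S]=-\gamma\sum_{v\in T}\sum_{Q'}(-\gamma)^{|Q'|}D_{Q'}e_v$, where $Q'$ runs over the cliques in $T\cap\lk(v)$. Every other clique $Q'\subset T$ satisfies $D_{Q'}e_v=0$. Therefore $[\Mob_\gamma,S]=-\gamma\Mob_\gamma\Xi$.
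\end{proof}

\subsection{First properties}
From here to the end of Section~\ref{sec:ergodic}, we fix a semi-circular vertex $v$ and abbreviate
\[
s=a_v,\quad S_0=S-s,\quad M_0=M_{V\setminus v},\quad E_0=E_{M_0},\quad B=B_v,\quad D=D_v,\quad e=e_v .
\]
Connectedness enters only through the next lemma.

\begin{lemma}\label{lem:spread}
Assume that the system is connected. Let $y_0\in\widetilde B$ and $y_{k+1}=[S,y_k]$. If $y_k\in\widetilde B$ for all $k$, then $y_0$ is a scalar.
\end{lemma}

\begin{proof}
We first show that, for an active vertex $u$,
\begin{equation}\label{eq:claim}
y\in\widetilde M_{V\setminus u}\ \text{ and }\ [a_u,y]\in\widetilde M_{V\setminus u}\quad\Longrightarrow\quad y\in\widetilde B_u .
\end{equation}
Replace $M_u$ by $M_u*M_u$ in the graph product. This yields two embeddings $\iota_1,\iota_2$ of $M$ that agree on $M_{V\setminus u}$. The element $b=\iota_1(a_u)-\iota_2(a_u)$ is self-adjoint, centered and nonzero, and $[b,y]=0$. Hence $b$ commutes with each spectral projection $p\in M_{V\setminus u}$ of $\re y$ or $\im y$. Freeness with amalgamation over $B_u$ gives
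\[
\tau(b^2)\norm{E_{B_u}(p)}_2^2=\tau(bpbp)=\tau(b^2p)=\tau(b^2)\norm{p}_2^2 .
\]
Thus $p\in B_u$, which proves \eqref{eq:claim}.

Now choose a minimal set $W\subset\lk(v)$ such that $y_k\in\widetilde M_W$ for all $k$, and suppose that $W\neq\varnothing$. There is a path in the interaction graph from $v$ to $W$ whose vertices, except possibly the last, are active. Since $v\notin W$, some active $u\notin W$ interacts with a vertex of $W$. We have
\[
[a_u,y_k]=y_{k+1}-[S-a_u,y_k]\in\widetilde M_{V\setminus u}.
\]
By \eqref{eq:claim}, all the $y_k$ belong to $\widetilde M_{W\cap\lk(u)}$, contradicting minimality. So $W=\varnothing$.
\end{proof}

We next show that $S$ has a faithful density conditionally on $M_0$. Equation \eqref{eq:dyson} below is the semi-circular case of operator-valued subordination \cite{Voi00}. The bound in (1) is familiar for $B=\C$ \cite{Bia}. The use of $\im G$ as a Perron--Frobenius vector is borrowed from the theory of the matrix Dyson equation \cite{AEK}.

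\begin{proposition}\label{prop:density}
The following statements hold.
\begin{enumerate}
\item $\norm{E_0(R(z))}_2\le1$ whenever $\im z>0$.
\item There is a bounded measurable map $\Lambda:\R\to L^2(M_0)_+$ such that $E_0(f(S))=\int f(\lambda)\Lambda(\lambda)\,d\lambda$ for all bounded Borel $f$. In particular, $\mu$ has density $\varrho=\tau(\Lambda)\le1/\pi$.
\item If the system is connected, then $\Lambda(\lambda)$ is injective for $\mu$-almost every $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R=R(z)$, $F=E_0(R)$, $G=E_B(R)$ and $\Gamma=-\im G$. The operator $\Gamma$ is positive and invertible. Since $[D,R]=ReR$, the operator $D$ maps the vector $R$ to $RG$. Since $E_0D^*=0$, Lemma~\ref{lem:D}(1) gives $E_0(Rs)=FG$. Applying $E_0$ to $R(z-S_0-s)=1$, we obtain
\begin{equation}\label{eq:dyson}
F\,(z-S_0-G)=1 .
\end{equation}
Therefore $-\im F=F(\im z+\Gamma)F^*=F^*(\im z+\Gamma)F$. Applying $E_B$ shows that $E_B(F\Gamma F^*)\le\Gamma$ and $E_B(F^*\Gamma F)\le\Gamma$. Taking the trace against $\Gamma^{-1}$, we find that $\Gamma^{-1/2}F\Gamma^{1/2}$ and $\Gamma^{1/2}F\Gamma^{-1/2}$ have $L^2$ norm at most one. Their inner product is $\norm{F}_2^2$, and (1) follows.

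By Fatou's theorem for Hilbert space valued functions, $F(\lambda+i0)$ exists in $L^2(M_0)$ for almost every $\lambda$. Stieltjes inversion and dominated convergence give (2), with $\Lambda(\lambda)=-\frac1\pi\im F(\lambda+i0)$.

For (3), fix such a $\lambda$ with $\varrho(\lambda)>0$, and let $F,G,\Gamma$ now denote boundary values. Equation \eqref{eq:dyson} holds in $\widetilde M_0$ with $z=\lambda$. Hence
\[
\pi\Lambda=F\Gamma F^*=F^*\Gamma F,\qquad E_B(\pi\Lambda)=\Gamma\neq0 .
\]
Let $p\in B$ be the support projection of $\Gamma$. Then $\tau((1-p)\Lambda)=0$, so $(1-p)\Lambda(1-p)=0$. The two expressions for $\Lambda$ give $(1-p)Fp=(1-p)F^*p=0$. Thus $p$ commutes with $F$. It then commutes with $G=E_B(F)$ and with $F^{-1}=\lambda-S_0-G$, and hence with $S_0$. Since $B$ commutes with $s$, we get $[S,p]=0$, and Lemma~\ref{lem:spread} forces $p=1$. So $\Gamma$ and $\Lambda$ are invertible in $\widetilde M_0$.
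\end{proof}

\section{Proof of Theorem~\ref{thm:ergodic}}\label{sec:ergodic}

Let $U_t=e^{itS}$. As in the Kato--Putnam theory of positive commutators \cite{Kat}, we integrate $[D,S]=e$ to obtain
\begin{equation}\label{eq:Dt}
D(t):=U_tDU_{-t}=D-i\int_0^tU_{t'}\,e\,U_{-t'}\,dt'.
\end{equation}
The integral is monotone in $t$ and has norm at most $2$. Hence $D(t)$ and $D(t)^*$ converge strongly as $t\to\pm\infty$, to $D_\pm$ and $D_\pm^*$ respectively. These limits commute with $S$, and
\[
D_--D_+=i\Delta,\qquad \Delta=\int_\R U_t\,e\,U_{-t}\,dt .
\]
Let $\K\subset\K_0$ be the closed linear spans in $L^2(M)$ of $A\cdot B$ and $A\cdot M_0$. Then
\[
\ker\Delta=\{\xi:\ eU_t\xi=0\text{ for all }t\}=\K^\perp .
\]
We will show that every limit point of $\alpha_t(x)$ commutes with $\Delta$, and that only functions of $S$ do so. We begin with the second assertion.

\begin{lemma}\label{lem:commutant}
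If the system is connected and $y\in M$ commutes with $\Delta$, then $y\in A$.
\end{lemma}

\begin{proof}
Let $\mathcal L\xi=S\xi-\xi S$, a bounded operator on $L^2(M)$. Each element $\mathcal L^ky\in M$ commutes with $\Delta$, hence with the projection onto $\K$. Since $1\in\K$, we get $\mathcal L^ky\in\K$ for all $k\ge0$.

By Proposition~\ref{prop:density}(2), the formula
\[
J(f(S)x)(\lambda)=f(\lambda)\Lambda(\lambda)^{1/2}x,\qquad x\in M_0,
\]
defines an isometry $J:\K_0\to L^2(\R;L^2(M_0))$. By Proposition~\ref{prop:density}(3), each $\xi\in\K_0$ has a symbol
\[
\widehat\xi(\lambda)=\Lambda(\lambda)^{-1/2}(J\xi)(\lambda)\in\widetilde M_0,
\]
defined for $\mu$-almost every $\lambda$. If $\xi_j\to\xi$ in $\K_0$, then along a subsequence $\widehat\xi_j(\lambda)\to\widehat\xi(\lambda)$ in measure for $\mu$-almost every $\lambda$.

For $b\in B$ we have $\mathcal L(f(S)b)=f(S)[S,b]$, and $[S,b]=[S_0,b]\in M_0$. By linearity and approximation, every $\xi\in\K$ satisfies $\mathcal L\xi\in\K_0$ and
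\[
\widehat\xi(\lambda)\in\widetilde B,\qquad \widehat{\mathcal L\xi}(\lambda)=[S,\widehat\xi(\lambda)]\qquad\text{for $\mu$-almost every $\lambda$}.
\]
Apply this to the vectors $\mathcal L^ky$. For $\mu$-almost every $\lambda$, the operator $\widehat y(\lambda)$ satisfies the hypothesis of Lemma~\ref{lem:spread}, so it is a scalar $f(\lambda)$. Then $Jy=f\Lambda^{1/2}$ with $f\in L^2(\mu)$, that is, $y=f(S)$.
\end{proof}

\begin{lemma}\label{lem:mixing}
For all $\xi,\eta\in L^2(M)$, we have $\norm{E_0(\eta^*U_t\xi)}_1\to0$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of $\xi$ for which the conclusion holds for every $\eta$. It is a closed subspace, stable under right multiplication by $M_0$.

We first check that $\K_0\subset\mathcal H$. Let $\xi=f_1(S)x_1$ with $x_1\in M_0$. If $\eta\perp\K_0$, then $E_0(\eta^*U_t\xi)=0$. If $\eta=f_2(S)x_2$ with $x_2\in M_0$, then
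\[
E_0(\eta^*U_t\xi)=x_2^*\Big(\int e^{it\lambda}\,\overline{f_2}f_1\,\Lambda\,d\lambda\Big)x_1,
\]
which tends to zero by the Riemann--Lebesgue lemma.

Next, $D^*\K\subset\K_0$. Indeed, for $b\in B$ we have $D^*(S^jb)=S^jbs-D(S^jb)$, where
\[
S^jbs=S^j(S-S_0)b\in\K_0,\qquad D(S^jb)=\sum_{i<j}S^iE_B(S^{j-1-i}b)\in\K .
\]

Now let $\xi\in\mathcal H\cap\K^\perp$. Since $eU_t\xi=0$ for all $t$, the adjoint of \eqref{eq:Dt} gives $U_tD^*\xi=D^*U_t\xi$. For $\eta\in M_0$ we have $E_0(\eta^*D^*U_t\xi)=0$. For $\eta=(D^*\eta')x$ with $x\in M_0$, Lemma~\ref{lem:D}(3) gives
\[
E_0(\eta^*D^*U_t\xi)=x^*E_B(\eta'^*U_t\xi)\longrightarrow0 .
\]
These two kinds of vectors $\eta$ span a dense subspace, so $D^*\xi\in\mathcal H$.

As $\K\subset\mathcal H$, we have shown that $\mathcal H$ is stable under $D^*$. Starting from $1$, the operator $D^*$ and right multiplications by $M_0$ generate a dense subspace of $L^2(M)$. Hence $\mathcal H=L^2(M)$.
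\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
The bound on the density is part of Proposition~\ref{prop:density}. On bounded subsets of $M$, convergence against normal states is weak convergence in $L^2(M)$. Since $\alpha_t$ and $E_A$ are contractions of $L^2(M)$, we may assume that $x$ lies in the $*$-algebra generated by $M_0$ and $s$. Then $[D,x]$ is a finite sum $\sum_jx_j'\,e\,x_j''$ with $x_j',x_j''\in M$.

For $\xi\in M$, the elements $E_B(x_j''U_{-t}\xi)$ are uniformly bounded and tend to zero in $L^1$ by Lemma~\ref{lem:mixing}. So they tend to zero in $L^2$. It follows that
\begin{equation}\label{eq:asym}
[D(t),\alpha_t(x)]=U_t[D,x]U_{-t}\longrightarrow0\quad\text{strongly as }|t|\to\infty .
\end{equation}

Let $N_\pm$ be the set of elements of $M$ that commute with $D_\pm$. The operator $D_\pm+D_\pm^*$ is right multiplication by $s$, which commutes with $M$. Hence $N_\pm$ are von Neumann subalgebras, and they are invariant under $\alpha_t$.

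Let $t_k\to+\infty$. After passing to a subsequence, $\alpha_{\pm t_k}(x)$ converges weakly to some $y_\pm\in M$. By \eqref{eq:asym} and the strong convergence of $D(t)$ and $D(t)^*$, we have $y_\pm\in N_\pm$.

The spectral theorem identifies the closed span of $\{\alpha_t(x):t\in\R\}$ in $L^2(M)$ with a space $L^2(\R,\sigma)$, in such a way that $\alpha_t(x)$ becomes the function $\nu\mapsto e^{it\nu}$. If $y_+$ corresponds to $\phi$, then $y_-$ corresponds to $\overline\phi$. These two functions generate the same closed invariant subspace, namely $L^2(\{\phi\ne0\},\sigma)$. Thus $y_\pm\in L^2(N_\mp)\cap M=N_\mp$.

Both $y_+$ and $y_-$ therefore commute with $\Delta$, and Lemma~\ref{lem:commutant} gives $y_\pm\in A$. Since $E_A\circ\alpha_t=E_A$, we conclude that $y_\pm=E_A(x)$. This proves the convergence. Finally, an element of $M$ that commutes with $A$ is fixed by $\alpha_t$, so it equals its expectation onto $A$.
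\end{proof}

\section{The bounded degree case}\label{sec:eth}

In this section we work under the assumptions of Theorem~\ref{thm:eth}. We fix $X$ with $|X|\le\ell$ and $x\in M_X$, which we may take self-adjoint with $\norm{x}\le1$. Constants implied by $O(\cdot)$ depend only on $d$ and $\ell$. For $Y\subset V$, let $\overline Y$ consist of $Y$ and the vertices that interact with $Y$. Connectedness refers to the interaction graph.

By Proposition~\ref{prop:density}, the function $\varrho_x=m_x\varrho$ is bounded, and $\tau(xf(S))=\int f\varrho_x\,d\lambda$. We will recover it from
\[
Z_x(\zeta)=\tau(xe^{-\zeta S})
\]
by Fourier inversion. Small frequencies are handled by the standard high temperature expansion \cite{KP}, of which we include the short proof.

\begin{lemma}\label{lem:cluster}
There is $r=r(d)>0$ such that, for $|\zeta|<r$, we have $Z(\zeta)=e^{h(\zeta)}$ with $h$ analytic, $h(0)=0$ and $|h|\le n$. Moreover, $|Z_x(\zeta)/Z(\zeta)|\le3^{|\overline X|}$.
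\end{lemma}

\begin{proof}
Expand $e^{-\zeta S}$ into monomials in the $a_u$, and let $K_Y$ be the sum of the terms whose set of letters is exactly $Y$. Then $\norm{K_Y}\le(e^{dr}-1)^{|Y|}$. If $Y'\cap\overline Y=\varnothing$, then $K_{Y\cup Y'}=K_YK_{Y'}$, and $M_Y$ and $M_{Y'}$ are classically independent. Set $Z^W=\sum_{Y\subset W}\tau(K_Y)$, so that $Z^V=Z$. For $u\in W$,
\[
Z^W=Z^{W\setminus u}+\sum_{\substack{u\in Y\subset W\\ Y\text{ connected}}}\tau(K_Y)\,Z^{W\setminus\overline Y}.
\]
Put $\kappa=2^{d+1}(e^{dr}-1)$. At most $d^{2j}$ connected sets of size $j$ contain $u$. We can thus choose $r$ so that the sum of $\kappa^{|Y|}$ over connected $Y\ni u$ is at most $1/2$.

Induction on $|W|$ now gives $|Z^W/Z^{W\setminus u}-1|\le1/2$, because the induction hypothesis implies $|Z^{W\setminus\overline Y}/Z^{W\setminus u}|\le2^{(d+1)|Y|}$. Summing the logarithms of $n$ such ratios defines $h$. Similarly,
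\[
Z_x=\sum_Y\tau(xK_Y)\,Z^{V\setminus(\overline X\cup\overline Y)},
\]
where $Y$ runs over the sets all of whose components meet $\overline X$. Hence $|Z_x/Z|\le2^{|\overline X|}\sum_Y\kappa^{|Y|}\le2^{|\overline X|}(3/2)^{|\overline X|}$.
\end{proof}

We have $h'(0)=0$ and $h''(0)=\sum_u\tau(a_u^2)\ge n/d$. By Cauchy's estimates, $h'''=O(n)$ on $|\zeta|\le r/2$. We can therefore fix $\delta=\delta(d)\in(0,r/6)$ such that $\re h''\ge n/(2d)$ on $|\zeta|\le3\delta$. Consequently,
\begin{equation}\label{eq:gauss}
\re h(\beta+it)\le h(\beta)-\frac{nt^2}{4d}\qquad\text{for real }|\beta|\le\delta,\ |t|\le2\delta .
\end{equation}

Large frequencies are the main difficulty, since $Z_x(it)$ does not factor over the vertices. The next proposition shows that their total contribution is exponentially small in the uniform norm. Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-\delta,\delta]$ and supported in $[-2\delta,2\delta]$.

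\begin{proposition}\label{prop:smooth}
There is $c_1=c_1(d)>0$ such that, for almost every $\lambda\in\R$,
\[
\varrho_x(\lambda)=\frac1{2\pi}\int\chi(t)e^{i\lambda t}Z_x(it)\,dt+O(e^{-c_1n}).
\]
\end{proposition}

\begin{proof}
Choose greedily a set $T$ of $k$ semi-circular vertices outside $\overline X$ such that the sets $\overline{\{v\}}$, $v\in T$, are disjoint. For large $n$ we can have $k\ge n/(2(d+1)^3)$ and $k\ge3$. The set $T$ is a clique of $g$, and $x\in B_v$ for all $v\in T$. Let
\[
\varepsilon=\min\Big(\frac\delta2,\frac1{16d(d+1)}\Big),\qquad \theta=\frac{\varepsilon}{8d(d+1)},
\]
so that $\varepsilon^2\le\theta/2$. We apply Proposition~\ref{prop:mobius} with $\gamma=-i\varepsilon$. It gives $S\,\Mob=\Mob H$, where
\[
\Mob=\prod_{v\in T}(1+i\varepsilon D_v),\qquad H=S-i\varepsilon\Xi .
\]

\emph{Step 1: damping.} Let $\im z>0$, and let $\Pi$ be the projection onto $(\ker\Xi)^\perp$. Then $e_v\le\Pi\le\Xi$ for $v\in T$, and $\im(z-H)\ge\im z+\varepsilon\Pi$. So $z-H$ is invertible. If $(z-H)\phi=\xi=\Pi\xi$, then $\varepsilon\norm{\Pi\phi}^2\le|\ip{\xi,\phi}|\le\norm{\xi}\norm{\Pi\phi}$. Thus
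\begin{equation}\label{eq:damp}
\norm{\Pi(z-H)^{-1}\Pi}\le1/\varepsilon .
\end{equation}

From now on $\phi=(z-H)^{-1}1$, so that $\tau(xR(z))=\ip{\Mob\phi,x}$. Separating the top degree term of $\Mob$, we get
\[
\tau(xR(z))=\ip{\phi,\eta}+(i\varepsilon)^k\ip{D_T\phi,x},\qquad
\eta=\sum_{Q\subsetneq T}(-i\varepsilon)^{|Q|}\,x\prod_{v\in Q}a_v .
\]
The terms of $\eta$ are orthogonal, and each lies in the range of $e_v$ for $v\in T\setminus Q$. Hence $\Pi\eta=\eta$ and $\norm{\eta}\le e^{\varepsilon^2k/2}$.

Since $D_T\Xi=0$ and $D_T1=0$, formula \eqref{eq:DQ} gives $(z-S)D_T\phi=\sum_{v\in T}\phi_v$, where $\phi_v=D_{T\setminus v}e_v\phi\in L^2(B_v)$. By \eqref{eq:damp}, $\norm{\phi_v}\le1/\varepsilon$. Proposition~\ref{prop:density}(1), applied at $v$, yields
\[
|\ip{R(z)\phi_v,x}|=|\tau(E_{B_v}(R(z))\,\phi_vx)|\le1/\varepsilon .
\]
Therefore
\begin{equation}\label{eq:step1}
|\tau(xR(z))-\ip{\phi,\eta}|\le k\varepsilon^{k-1}.
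\end{equation}

\emph{Step 2: restriction to the strongly damped subspace.} Let $N=k-\Xi$, which has spectrum in $\{0,\dots,k\}$ and annihilates the vector $1$. Let $\Pi'=\mathbf 1_{[0,k/2]}(N)$, and let $H'$ be the compression of $H$ to the range of $\Pi'$. Then $\im H'\le-\varepsilon k/2$. Put $\psi=(z-H')^{-1}1$ and $\xi=(1-\Pi')S\psi$. We have $(z-H)\psi=1-\xi$, so
\begin{equation}\label{eq:phipsi}
\phi=\psi+(z-H)^{-1}\xi .
\end{equation}

We estimate $\xi$ by the method of Combes and Thomas \cite{CT}. The operator $a_u$ commutes with $e_v$ unless $u\in\overline{\{v\}}$, which happens for at most one $v\in T$. So $S$ changes the eigenvalue of $N$ by at most one. Also, for $u\in\overline{\{v\}}$,
\[
\norm{e^{\theta N}a_ue^{-\theta N}-a_u}=\norm{e^{-\theta e_v}a_ue^{\theta e_v}-a_u}\le(e^\theta-1)\norm{a_u}\le2\theta d .
\]
Summing over $u\in\overline T$ gives $\norm{e^{\theta N}Se^{-\theta N}-S}\le2\theta d(d+1)k=\varepsilon k/4$. Hence $e^{\theta N}(z-H')e^{-\theta N}$ has imaginary part at least $\varepsilon k/4$, and $\norm{e^{\theta N}\psi}\le4/(\varepsilon k)$.

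Only the component of $\psi$ with $N>k/2-1$ contributes to $\xi$. Since $\norm{S}\le dn=O(k)$, we get $\norm{\xi}=O(e^{-\theta k/2})$. Moreover, $\xi$ is supported where $N\le k/2+1<k$, so $\Pi\xi=\xi$. By \eqref{eq:damp} and \eqref{eq:phipsi},
\[
|\ip{\phi-\psi,\eta}|\le\varepsilon^{-1}\norm{\xi}\norm{\eta}=O(e^{-\theta k/4}).
\]
Together with \eqref{eq:step1}, this shows that, uniformly for $\im z>0$,
\begin{equation}\label{eq:step2}
\tau(xR(z))=-i\int_0^\infty e^{izt}f(t)\,dt+O(e^{-\theta k/4}),\qquad f(t)=\ip{e^{-itH'}1,\eta}.
\end{equation}

\emph{Step 3: conclusion.} We have $|f(t)|\le e^{\varepsilon^2k/2-\varepsilon kt/2}$, which is at most $e^{-\varepsilon kt/4}$ for $t\ge\delta$. Stieltjes inversion in \eqref{eq:step2} gives $\varrho_x=\varrho'+\varrho''$, where
\[
\varrho'(\lambda)=\frac1\pi\re\int_0^\infty e^{i\lambda t}f(t)\,dt,\qquad \norm{\varrho''}_\infty=O(e^{-\theta k/4}).
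\]
Let $\check\chi$ be the inverse Fourier transform of $\chi$. Then
\[
\norm{\varrho_x-\check\chi*\varrho_x}_\infty\le\int_\delta^\infty|f(t)|\,dt+(1+\norm{\check\chi}_1)\norm{\varrho''}_\infty=O(e^{-c_1n})
\]
for some $c_1=c_1(d)>0$. The function $\check\chi*\varrho_x$ is the integral in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
We may assume that $c_1\le\delta^2/(4d)$. Choose $c>0$ such that $2dc\le\delta$ and $2dc^2\le c_1/2$, and let $|\lambda|\le cn$. The function $\beta\mapsto\ip{S}_\beta$ is strictly decreasing on $\R$ and equals $-h'$ on $(-r,r)$. The lower bound on $h''$ shows that it takes the value $\lambda$ at a point $\beta$ with $|\beta|\le2dc$.

By Lemma~\ref{lem:cluster} and \eqref{eq:gauss}, the range $|t|\ge\delta$ contributes $O(e^{-c_1n})$ to the integral in Proposition~\ref{prop:smooth}. We move the remaining contour from $[-i\delta,i\delta]$ to $[\beta-i\delta,\beta+i\delta]$. For $\beta'$ between $0$ and $\beta$, convexity gives $\lambda\beta'+h(\beta')\le0$. So \eqref{eq:gauss} shows that the horizontal segments also contribute $O(e^{-c_1n})$. With $\Phi=Z_x/Z$, we obtain for almost every $\lambda$
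\[
\varrho_x(\lambda)=\frac{e^{\beta\lambda}Z(\beta)}{2\pi}\int_{-\delta}^{\delta}e^{h(\beta+it)-h(\beta)-ith'(\beta)}\,\Phi(\beta+it)\,dt+O(e^{-c_1n}).
\]

The exponent equals $-\sigma_\beta^2t^2/2+O(n|t|^3)$ and has real part at most $-nt^2/(4d)$. Here $\sigma_\beta^2=h''(\beta)$ is at least $n/(2d)$ and is $O(n)$. Lemma~\ref{lem:cluster} and Cauchy's estimates give $\Phi(\beta+it)=\ip{x}_\beta+O(|t|)$. Hence the integral equals
\[
\frac{\sqrt{2\pi}}{\sigma_\beta}\big(\ip{x}_\beta+O(n^{-1/2})\big).
\]
By Jensen's inequality $Z(\beta)\ge1$, so $e^{\beta\lambda}Z(\beta)\ge e^{-2dc^2n}\ge e^{-c_1n/2}$. The additive error is therefore negligible, and
\[
\varrho_x(\lambda)=\frac{e^{\beta\lambda}Z(\beta)}{\sqrt{2\pi}\,\sigma_\beta}\big(\ip{x}_\beta+O(n^{-1/2})\big).
\]
The choice $x=1$ gives \eqref{eq:llt}. Dividing by it gives \eqref{eq:eth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:therm}]
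On $[-cn,cn]$ the function $\beta(\cdot)$ is $2d/n$-Lipschitz, and $\Phi'=O(1)$ on its range. By \eqref{eq:eth},
\[
|m_x(\lambda')-\ip{x}_{\beta(\lambda)}|=O\big(n^{-1/2}+|\lambda'-\lambda|/n\big)
\]
for $\mu$-almost every $\lambda'\in[-cn,cn]$. Outside this interval the bound is trivial, because $|\lambda'-\lambda|\ge cn/2$. The law of $S$ under $\varphi$ is absolutely continuous with respect to $\mu$. We integrate against it and apply Theorem~\ref{thm:ergodic}.
\end{proof}

\section{The graphon case}\label{sec:graphon}

In this section we use Proposition~\ref{prop:mobius} with a real parameter. It then plays the role of a Cameron--Martin formula, which we combine with spectral averaging \cite{CH}.

\begin{proof}[Proof of Theorem~\ref{thm:graphon}]
Let $g$ be any graph on $n$ vertices, all of them semi-circular. Take $T=V$ and $\gamma=t/\sqrt n$ with $t\in\R$. Write $S_n=S/\sqrt n$, $H_t=S_n+t\,\Xi/n$ and $\Mob=\Mob_\gamma$, so that $S_n\Mob=\Mob H_t$. Let $\nu_t$ be the spectral measure of $H_t$ at the vector $1$.

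We first check the spectral averaging bound
\begin{equation}\label{eq:average}
\int_\R\nu_t\,dt\le\text{Lebesgue measure}.
\end{equation}
Fix $\im z>0$. The function $\Psi(t)=\ip{(H_t-z)^{-1}1,1}$ is bounded and analytic on $\im t\le0$. The positive operator $\Xi/n$ fixes the vector $1$, so it dominates the projection onto that vector. This gives $\im\Psi(t)\ge|\im t|\,|\Psi(t)|^2$. In particular $\im\Psi(-iL)\le1/L$ for $L>0$, and Poisson's formula reads
\[
\int_\R\frac{L^2}{t^2+L^2}\,\im\Psi(t)\,dt\le\pi .
\]
Letting $L\to\infty$ shows that the Poisson integral of $\int\nu_t\,dt$ is at most one. This proves \eqref{eq:average}.

Next, a direct computation gives
\[
\Mob\Mob^*1=\sum_{Q\text{ clique}}\ \prod_{v\in Q}(\gamma^2-\gamma a_v)=:Y_t .
\]
A mixed moment of the $a_v$ counts a subset of the pairings counted by the same moment of independent standard Gaussian variables $(\xi_v)$; see \cite[Theorem~5.2]{SW}. For even $q$, expanding $Y_t^q$ therefore gives
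\[
\tau(Y_t^q)\le\mathbb E\prod_{v\in V}\big(1+\gamma^2+|\gamma|\xi_v\big)^q\le\Big((1+\gamma^2)^qe^{q^2\gamma^2/2}\Big)^n .
\]
Thus $\norm{Y_t}_q\le e^{(1+q/2)t^2}$.

Let $0\le f\le1$ be continuous with compact support. We have $f(S_n)\Mob=\Mob f(H_t)$, so $\tau(f(S_n))=\ip{f(H_t)1,\Mob^*1}$. By the Cauchy--Schwarz and H\"older inequalities,
\begin{align*}
\tau(f(S_n))^2&\le\nu_t(f)\,\ip{f(H_t)\Mob^*1,\Mob^*1}=\nu_t(f)\,\tau(f(S_n)Y_t)\\
&\le\nu_t(f)\,\tau(f(S_n))^{1-1/q}\,e^{(1+q/2)t^2}.
\end{align*}
Multiply by $e^{-(1+q/2)t^2}$, integrate in $t$ and use \eqref{eq:average}. This gives
\[
\tau(f(S_n))^{1+1/q}\le\sqrt q\int f(\lambda)\,d\lambda .
\]

Every graphon $w$ is the limit of a sequence of graphs on $n\to\infty$ vertices \cite{LS}. Along such a sequence, the moments of $S_n$ converge to those of $\mu_w$ by \cite[Theorem~1.1]{CSY}. They are dominated by Gaussian moments, so the laws converge weakly, and the last inequality passes to $\mu_w$. The stated bound follows for open sets by monotone convergence, and then for Borel sets by outer regularity. In particular $\mu_w$ has a density. The set $I$ where this density exceeds $y>0$ satisfies $y|I|\le\mu_w(I)$, so $|I|\le q^{q/2}y^{-q-1}$. This gives the $L^p$ bounds.
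\end{proof}

\section{Examples}\label{sec:examples}

When $g$ is complete, every $a_v$ is conserved and Theorem~\ref{thm:ergodic} cannot be expected to hold. The first example shows that for a connected system, an arbitrarily weak semi-circular perturbation is enough to make it ergodic.

\begin{example}
Let $a_1,\dots,a_n$ be bounded non-constant self-adjoint $g$-independent variables with connected interaction graph, for instance Bernoulli variables. Add a semi-circular vertex, with variable $s$, that interacts with at least one of them. For every real $J\neq0$, the element $a_1+\dots+a_n+Js$ generates a maximal abelian subalgebra. This follows from Theorem~\ref{thm:ergodic} after dividing by $J$.
\end{example}

The second example is a chain prepared far from equilibrium.

\begin{example}
Let $a_1,\dots,a_n$ be standard semi-circular variables, where only consecutive indices interact. For even $v$, choose bounded functions $f_v\ge0$ with $\tau(f_v(a_v))=1$, and set
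\[
\varphi(x)=\tau\Big(x\prod_{v\text{ even}}f_v(a_v)\Big),\qquad \lambda=\varphi(S)=\sum_{v\text{ even}}\tau(a_vf_v(a_v)).
\]
If $|\lambda|\le cn/2$, then every observable $x$ of norm at most one supported on at most $\ell$ vertices satisfies
\[
\lim_{t\to\infty}\varphi(\alpha_t(x))=\ip{x}_{\beta(\lambda)}+O(n^{-1/2}).
\]
Up to this error, the system forgets its initial energy profile and retains only the total energy.
\end{example}

\begin{proof}
If $|u-u'|\ge4$, then $u$ and $u'$ lie in different interaction components of the set formed by $u$, $u'$ and the even vertices. So $a_u$ and $a_{u'}$ are uncorrelated under $\varphi$. Hence $\varphi(|S-\lambda|)=O(\sqrt n)$, and Corollary~\ref{cor:therm} applies with $d=2$.
\end{proof}

Finally, we return to the random Hamiltonians of \cite{ML}.

\begin{example}\label{ex:matrix}
Place a copy of $\C^N$ at each site of a finite connected graph of bounded degree, such as a box in $\mathbb Z^k$. On each bond $v$, let $a_v^{(N)}$ be an independent normalized GUE matrix of size $N^2$ acting on the two endpoints. Let $H_N=\sum_va_v^{(N)}$. As $N\to\infty$, the expected mixed moments of these matrices converge to those of $g$-independent semi-circular variables, where two bonds are adjacent in $g$ when they are disjoint \cite{ML,CC}.

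The norms of GUE matrices have exponential moments bounded uniformly in $N$, so the exponentials below can be expanded term by term. For noncommutative polynomials $x,y$ in the bond variables, Theorem~\ref{thm:ergodic} then gives
\[
\lim_{t\to\infty}\lim_{N\to\infty}\mathbb E\operatorname{tr}\big(y\,e^{itH_N}x\,e^{-itH_N}\big)=\int m_x\,m_y\,d\mu,
\]
where $\operatorname{tr}$ is the normalized trace. When the number of bonds is large and $x$ is local, Theorem~\ref{thm:eth} identifies $m_x$ with the Gibbs expectation on the window $[-cn,cn]$.
\end{example}

\end{document}
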